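# Divergence of the vanishing hyperviscosity method for multidimensional Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the regularization of the Hamilton–Jacobi equation $\partial_tu+H(\nabla u)=0$ by a small hyperviscosity $\varepsilon(-\Delta)^s$. In one space dimension, for a uniformly convex Hamiltonian, this method is known to select the viscosity solution as long as the gradients stay bounded. We show that the method fails in every dimension $d\ge2$ and for every integer $s\ge4$. Our main result concerns the eikonal equation: there is a fixed $C^\infty$ periodic initial condition for which the regularized solutions are global, but their mean value tends to $-\infty$ with $\varepsilon\to0$ at every positive time. The rate of divergence is close to the worst possible one. The same conclusion holds, with Lipschitz data, for smooth strictly convex Hamiltonians such as $\sqrt{1+|p|^2}$. For $H(p)=|p|^2/2$, we construct solutions with uniformly bounded gradients that converge uniformly to a wrong limit, and we prove that convergence fails for generic continuous data. All these results come from a nonlinear instability of hexagonal patterns that has no one-dimensional counterpart.

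## Notation

If $f$ is periodic with respect to some lattice, $\langle f\rangle$ denotes its mean value, and we set
$$\|f\|:=\langle|f|^2\rangle^{1/2},\qquad \hat f(k):=\langle f\,e^{-ik\cdot x}\rangle .$$
All other norms carry a subscript. We write $\mathbb T^d:=\mathbb R^d/\mathbb Z^d$, and $B(x,r)$ is the open ball with center $x$ and radius $r$. A subset of a Banach space is *residual* if it contains a countable intersection of dense open sets. The letters $C$ and $c$ stand for positive constants whose value can change from one occurrence to the next.

## 1. Introduction

This article is concerned with the limit $\varepsilon\to0$ in the Cauchy problem
$$\partial_tu^\varepsilon+H(\nabla u^\varepsilon)+\varepsilon(-\Delta)^su^\varepsilon=0,\qquad u^\varepsilon|_{t=0}=u_0 .\tag{1.1}$$
For $s=1$, this is the vanishing viscosity method, and $u^\varepsilon$ converges uniformly to the viscosity solution of $\partial_tu+H(\nabla u)=0$, see Crandall and Lions [3, 4]. Higher powers of the Laplacian are common in computations, since they damp the small scales and leave the large ones almost untouched. The price is the loss of the maximum principle. The question we address is whether the limit is still the viscosity solution, at least when $H$ is convex.

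In one space dimension, $\partial_xu^\varepsilon$ solves a regularized conservation law, and its $L^2$ norm does not increase. Tadmor [11] combined this estimate with compensated compactness. He proved that, for $H''>0$ and every order $s$, uniformly bounded families $\partial_xu^\varepsilon$ converge to the entropy solution. In several dimensions, the convergence theorems that we know of rest on a second order mechanism: the comparison principle in [4], a semiconcavity bound in Lin and Tadmor [9], or a viscosity acting on the high frequencies in Lepsky [8]. None of them covers (1.1) with $s\ge2$.

In the opposite direction, Bellout, Benachour and Titi [1] obtained finite time blow-up for $\partial_tu+\Delta^2u=|\nabla u|^p$, $p>2$, in a bounded domain. Larios and Titi [7] have stressed that hyperviscosity can destabilize an equation by destroying its maximum principle. These works deal with singularities at fixed $\varepsilon$ and do not decide the limit in (1.1).

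We answer the question in the negative for all $d\ge2$ and $s\ge4$. Our main example is periodic, its Hamiltonian is convex and globally Lipschitz, and its initial condition is smooth and independent of $\varepsilon$.

The mechanism is the following. Take three Fourier modes whose wave vectors form an equilateral triangle. The nonlinearity $|\nabla u|$ amplifies all three at once. Without regularization, it also creates harmonics, and these restore the maximum principle. A high order dissipation can remove the harmonics while acting only weakly on the three modes, which then grow exponentially. This happens at the wavelength $\ell\sim\varepsilon^{1/(2s-1)}$, with a growth rate of order $1/\ell$. Patterns of all small wavelengths can therefore be hidden in a single smooth initial condition.

Several ingredients are classical. The quadratic resonance of three modes on a hexagonal lattice is the standard explanation for subcritical hexagons in pattern formation, see the survey [5], and see [10] for flame fronts. In that theory the patterns bifurcate from a linear instability. Here the linear part damps every nonzero frequency, and for the eikonal equation the growth never saturates. We localize the patterns with exponential weights, as Davies [2] does for higher order heat kernels. Summing them over a sequence of scales is a form of the condensation of singularities.

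Our arguments do not reach the orders $s=2$ and $s=3$, for which we leave the question open.

The results are stated in Section 2. Section 3 proves the exponential instability, using two numerical bounds that are established in Appendix A. Section 4 turns this instability into divergence for a fixed initial condition. Section 5 deals with the quadratic Hamiltonian.

## 2. The hyperviscous equation. Notation and main results

### 2.1. The Cauchy problem

From now on, $d\ge2$ and $s\ge4$ are integers. Except in Theorem 2.4 and Section 5, we work under the following assumption.

**Assumption 1.** *There holds $H(p)=h(|p|)$, where $h$ is globally Lipschitz on $[0,+\infty)$ and*
$$K:=\sup_{r\ge0}|h(r)-r|<+\infty .$$

The eikonal Hamiltonian $|p|$ corresponds to $K=0$. The smooth, strictly convex Hamiltonian $\sqrt{1+|p|^2}$ corresponds to $K=1$.

On any flat torus, the map $u\mapsto H(\nabla u)$ is globally Lipschitz from $H^1$ to $L^2$. By the standard theory of semilinear parabolic equations [6], each $u_0\in H^1$ gives rise to a unique solution
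$$u^\varepsilon\in C([0,+\infty);H^1)\cap L^2_{\rm loc}([0,+\infty);H^{s+1})$$
of (1.1), and $u^\varepsilon(t)\in H^1$ depends continuously on $u_0$. Solutions are always understood in this class. Taking the mean value of (1.1) gives
$$\langle u^\varepsilon(t)\rangle=\langle u_0\rangle-\int_0^t\langle H(\nabla u^\varepsilon)\rangle\,dt'\le\langle u_0\rangle+Kt-\int_0^t\langle|\nabla u^\varepsilon|\rangle\,dt'.\tag{2.1}$$
For comparison, the viscosity solution satisfies $\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+Kt$.

We shall use the three unit vectors
$$k_1:=\Big(\frac12,\frac{\sqrt3}2\Big),\qquad k_2:=\Big(\frac12,-\frac{\sqrt3}2\Big),\qquad k_3:=(-1,0),$$
whose sum is zero, and the pattern
$$\phi(y):=\cos(k_1\cdot y)+\cos(k_2\cdot y)+\cos(k_3\cdot y).$$
It is periodic with respect to the hexagonal lattice
$$\Gamma:=\{y\in\mathbb R^2:\ k_1\cdot y,\ k_2\cdot y\in2\pi\mathbb Z\}.$$
A function on $\mathbb R^2$ is also viewed as a function on $\mathbb R^d$ that depends only on the first two variables.

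### 2.2. Main results

We begin with the eikonal equation.

**Theorem 2.1 (Divergence for smooth data).** *Let $H(p)=|p|$. There exist $u_0\in C^\infty(\mathbb T^d)$ and $c>0$ such that, for every $t>0$, the solution of (1.1) satisfies*
$$\langle u^\varepsilon(t)\rangle\le-\exp\Big(c\,\frac{\varepsilon^{-1/(2s-1)}}{|\ln\varepsilon|^{2}}\Big)\qquad\text{for all sufficiently small }\varepsilon>0.\tag{2.2}$$

In particular, no subsequence of $u^\varepsilon(t)$ converges, even in the sense of distributions.

The rate is optimal up to the logarithm. Indeed, with $\ell:=\varepsilon^{1/(2s-1)}$, we have $\ell|k|^2\le\ell^{-1}+\varepsilon|k|^{2s}$. The $L^2$ energy estimate then gives
$$\frac12\frac{d}{dt}\|u^\varepsilon\|^2\le\frac2\ell\,\|u^\varepsilon\|^2+K\|u^\varepsilon\|,$$
so that $\|u^\varepsilon(t)\|\le Ce^{Ct/\ell}$ for $\varepsilon\le1$. The restriction $d\ge2$ is also necessary. For $d=1$, the norm $\|\partial_xu^\varepsilon(t)\|$ does not increase, and $u^\varepsilon$ is therefore bounded on bounded time intervals, uniformly in $\varepsilon$.

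Theorem 2.1 is a particular case of the next result, with $K=0$ and $b=0$.

**Theorem 2.2.** *Let Assumption 1 hold. Let $B\subset\mathbb T^d$ be an open ball, and let $\eta>0$ and $m\in\mathbb N$. There exists a Lipschitz function $w$, supported in $B$ and with $\|w\|_{L^\infty}\le\eta$, that has the following property. For every Lipschitz function $b$ on $\mathbb T^d$ that is constant on $B$, the solution of (1.1) with $u_0=b+w$ satisfies (2.2) for some $c>0$ and every $t>0$.*

*If $K=0$, then $w$ can be chosen in $C^\infty(\mathbb T^d)$, with $\|w\|_{C^m}\le\eta$.*

These initial conditions are not exceptional.

**Corollary 2.3.** *Let $H(p)=|p|$. For $u_0$ in a residual subset of $C^1(\mathbb T^d)$, there is a sequence $\varepsilon_j\to0$ such that $\langle u^{\varepsilon_j}(t)\rangle\to-\infty$ for every $t>0$.*

Our last result concerns the quadratic Hamiltonian, for which $\nabla u^\varepsilon$ solves the hyperviscous Burgers equation. We do not claim that all solutions are global in this case. We let $\mathbb T_\Gamma:=\mathbb R^d/(\Gamma\times\mathbb Z^{d-2})$.

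**Theorem 2.4 (The quadratic Hamiltonian).** *Let $H(p)=|p|^2/2$.*

*(i) There exist a smooth $\Gamma$-periodic function $\Phi$ with $\langle\Phi\rangle=0$, and a constant $c_0>0$, such that*
$$(-\Delta)^s\Phi+\tfrac12|\nabla\Phi|^2=c_0 .\tag{2.3}$$

*(ii) For every $\lambda>0$, the equation in (1.1) has smooth, spatially periodic solutions $u^\varepsilon$ with $\|\nabla u^\varepsilon\|_{L^\infty}\le C\sqrt\lambda$ that converge to $-\lambda t$, uniformly on $\mathbb R^d\times[0,+\infty)$, as $\varepsilon\to0$.*

*(iii) For $u_0$ in a residual subset of $C^0(\mathbb T_\Gamma)$, there are sequences $\varepsilon_j\to0$ and $t_j\to0$ such that $u^{\varepsilon_j}$ exists on $[0,t_j]$, and $\langle u^{\varepsilon_j}(t)\rangle<-j$ for all $t\ge t_j$ in its interval of existence.*

In (ii), the initial conditions depend on $\varepsilon$ and tend uniformly to $0$. For $s=1$, the maximum principle would force $u^\varepsilon\to0$. Thus a uniform gradient bound, however small, does not restore the stability of viscosity solutions.

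Part (i) also shows that the equation $\partial_tv+v\cdot\nabla v+(-\Delta)^sv=0$ on $\mathbb T_\Gamma$ has an unbounded family of steady states with zero mean, namely $N^{2s-1}(\nabla\Phi)(Nx)$ for integers $N\ge1$. It therefore has no bounded absorbing set among fields with zero mean. In one dimension, all solutions with zero mean decay.

## 3. Exponential instability

### 3.1. Hexagonal functions

The frequencies of a $\Gamma$-periodic function lie in $\mathbb Zk_1+\mathbb Zk_2$. Apart from $0$ and the six unit vectors $\pm k_i$, they all satisfy $|k|\ge\sqrt3$. We let $\Pi$ be the orthogonal projection onto the frequencies $|k|\ge\sqrt3$. We have
$$\langle\phi\rangle=0,\qquad-\Delta\phi=\phi,\qquad\|\phi\|^2=\|\nabla\phi\|^2=\tfrac32 .$$

A real $\Gamma$-periodic function on $\mathbb R^2$ is called *hexagonal* if it is invariant under the rotation of angle $\pi/3$. This rotation permutes the six vectors $\pm k_i$ transitively, so the six corresponding Fourier coefficients are equal and real. Every hexagonal function $f\in L^2$ thus decomposes orthogonally as
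$$f=\langle f\rangle+\tfrac23\langle f\phi\rangle\,\phi+\Pi f .\tag{3.1}$$
Both $\phi$ and $|\nabla\phi|$ are hexagonal. The following lemma is proved in Appendix A.

**Lemma 3.1.** *There holds*
$$\kappa:=\tfrac23\langle\phi\,|\nabla\phi|\rangle\ge0.223,\qquad\sigma:=\big\|\Pi|\nabla\phi|\big\|\le0.462 .$$

The number $\kappa$ is the rate at which the nonlinearity amplifies the pattern, and $\sigma$ measures the production of harmonics.

### 3.2. Growth of the pattern

After a change of scale, (1.1) becomes
$$\partial_\tau V+H(\nabla V)+\nu(-\Delta)^sV=0,\qquad\nu\in\Big[\frac18,\frac2{15}\Big].\tag{3.2}$$
This range of $\nu$ is chosen so that the damping is weaker than the amplification at $|k|=1$, but strong at $|k|\ge\sqrt3$.

**Proposition 3.2.** *Let Assumption 1 hold, and let $A>0$ satisfy $A\ge250K$. Let $V$ be the $\Gamma$-periodic solution of (3.2) with $V(0)=-A\phi$, and set $a(\tau):=-\frac23\langle V(\tau)\phi\rangle$. Then*
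$$\forall\,\tau\ge0,\qquad a(\tau)\ge A\,e^{\tau/250}.$$

*Proof.* Since $H$ is radial, uniqueness shows that $V(\tau)$ is hexagonal. By (3.1),
$$V=\langle V\rangle-a\phi+W,\qquad W:=\Pi V,$$
with $a(0)=A$ and $W(0)=0$. Projecting (3.2), we get
$$a'=-\nu a+\tfrac23\langle H(\nabla V)\phi\rangle,\qquad\partial_\tau W+\nu(-\Delta)^sW=-\Pi H(\nabla V).\tag{3.3}$$

Let $[0,\tau_*)$ be the largest interval on which $a>0$ and $\|\nabla W\|<a/10$. By continuity, $\tau_*>0$. On this interval, Assumption 1 gives
$$H(\nabla V)=a|\nabla\phi|+E,\qquad\|E\|\le\|\nabla W\|+K\le\frac a{10}+\frac A{250}.\tag{3.4}$$

*The amplitude.* We have $\frac23\|\phi\|=\sqrt{2/3}<0.8165$. Lemma 3.1, (3.3) and (3.4) yield
$$a'\ge\Big(0.223-\frac2{15}-0.08165\Big)a-\frac A{250}\ge\frac{2a-A}{250}.$$
Hence $a$ is increasing on $[0,\tau_*)$, and
$$a(\tau)\ge\frac A2\big(1+e^{2\tau/250}\big)\ge Ae^{\tau/250}.\tag{3.5}$$

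*The harmonics.* Let $f:=\|\Pi H(\nabla V)\|$. Since $a\ge A$, Lemma 3.1 and (3.4) give
$$f\le(0.462+0.1+0.004)\,a=0.566\,a .$$
Set $D^2:=\sum_k|k|^{2s+2}|\hat W(k)|^2$. All the frequencies of $W$ satisfy $|k|^2\ge3$, so that
$$\|\Delta W\|^2\le3^{1-s}D^2,\qquad D^2\ge3^s\|\nabla W\|^2 .$$
We multiply the second equation in (3.3) by $-\Delta W$ and use Young's inequality:
$$\frac{d}{d\tau}\|\nabla W\|^2\le-2\nu D^2+2\cdot3^{(1-s)/2}fD\le-\nu\,3^s\,\|\nabla W\|^2+\frac{3^{1-s}}\nu f^2 .$$
Since $W(0)=0$ and $a$ is increasing, Gronwall's lemma gives
$$\|\nabla W(\tau)\|\le\frac{3^{1/2-s}}\nu\sup_{[0,\tau]}f\le8\cdot3^{-7/2}\cdot0.566\,a(\tau)\le0.097\,a(\tau).$$
Here we have used $s\ge4$ and $\nu\ge1/8$.

If $\tau_*$ were finite, this inequality and (3.5) would still hold at $\tau_*$, which contradicts the maximality of the interval. Hence $\tau_*=+\infty$, and (3.5) is the claimed estimate. ∎

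## 4. Divergence for a fixed initial condition

### 4.1. A localization estimate

Equation (3.2) propagates information at infinite speed, but with exponentially small tails. We let
$$\rho(y):=\exp\big(-\sqrt{1+|y|^2}\,\big),\qquad y\in\mathbb R^d .$$

**Lemma 4.1.** *Let Assumption 1 hold. There is a constant $C_1>0$, depending only on $d$, $s$ and $h$, with the following property. If $U$ and $V$ are two periodic solutions of (3.2) on $\mathbb R^d$, with the same $\nu$ and possibly different lattices of periods, then*
$$\|\rho\,(U-V)(\tau)\|_{L^2(\mathbb R^d)}\le e^{C_1\tau}\,\|\rho\,(U-V)(0)\|_{L^2(\mathbb R^d)}\qquad\text{for all }\tau\ge0 .$$

*Proof.* Let $Z:=\rho\,(U-V)$. The functions $U$ and $V$ are periodic, and $\rho$ decays exponentially together with its derivatives. Hence $Z\in L^2_{\rm loc}([0,+\infty);H^s(\mathbb R^d))$ and $\partial_\tau Z\in L^2_{\rm loc}([0,+\infty);H^{-s}(\mathbb R^d))$, which justifies the energy estimate below.

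All derivatives of positive order of $\sqrt{1+|y|^2}$ are bounded. Therefore
$$\rho\,(-\Delta)^s\rho^{-1}=(-\Delta)^s+\mathcal R,$$
where $\mathcal R$ is a differential operator of order at most $2s-1$ whose coefficients are bounded with all their derivatives. We obtain
$$\partial_\tau Z+\nu(-\Delta)^sZ=-\nu\mathcal RZ+\rho\,\big(H(\nabla V)-H(\nabla U)\big).$$
Since $|\nabla\rho|\le\rho$, the last term is bounded pointwise by $C(|\nabla Z|+|Z|)$. We multiply by $Z$ and integrate by parts. With all norms taken on $\mathbb R^d$, this gives
$$\frac12\frac{d}{d\tau}\|Z\|_{L^2}^2+\frac18\|(-\Delta)^{s/2}Z\|_{L^2}^2\le C\,\|Z\|_{H^s}\|Z\|_{H^{s-1}} .$$
By interpolation and Young's inequality, the right-hand side is at most $\frac18\|(-\Delta)^{s/2}Z\|_{L^2}^2+C_1\|Z\|_{L^2}^2$. Gronwall's lemma concludes the proof. ∎

### 4.2. Choice of the scales and of the initial condition

Define $q\in(0,1)$ by $q^{2s-1}=15/16$, and set
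$$\ell_n:=q^n,\qquad r_n:=n^{-2},\qquad A_n:=250K+\exp(-\ell_n^{-1/2}),$$
$$I_n:=\Big[\frac18\,\ell_n^{2s-1},\ \frac2{15}\,\ell_n^{2s-1}\Big].$$
The right endpoint of $I_{n+1}$ is the left endpoint of $I_n$. For any $n_0$, the intervals $I_n$ with $n\ge n_0$ therefore cover all sufficiently small $\varepsilon>0$.

Shrinking $B$ if necessary, we identify it with a ball of $\mathbb R^d$. We take $n_0$ so large that $\ell_n\le r_n$ for $n\ge n_0$, and that $\sum_{n\ge n_0}4r_n$ is less than the radius of $B$. We can then place pairwise disjoint balls $B(x_n,2r_n)$, $n\ge n_0$, along a segment, so that their union is relatively compact in $B$.

Let $\chi\in C_c^\infty(B(0,2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. We define
$$w(x):=-\sum_{n\ge n_0}\ell_nA_n\;\chi\Big(\frac{x-x_n}{r_n}\Big)\,\phi\Big(\frac{x-x_n}{\ell_n}\Big).\tag{4.1}$$

The terms of this series have disjoint supports. The derivatives of order $j\ge0$ of the $n$-th term are bounded by $C_jA_n\ell_n^{1-j}$. The series thus converges uniformly, and its partial sums are uniformly Lipschitz. Hence $w$ is Lipschitz, and $\|w\|_{L^\infty}\le\eta$ if $n_0$ is large enough.

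If $K=0$, then $\sum_nA_n\ell_n^{1-j}$ converges for every $j$. In that case $w$ is $C^\infty$, and $\|w\|_{C^m}\le\eta$ for $n_0$ large enough. The integer $n_0$ is now fixed.

### 4.3. Proof of Theorem 2.2

Let $u_0=b+w$, where $b$ equals a constant $b_0$ on $B$. Let $\varepsilon\in I_n$ with $n\ge n_0$. The constants below do not depend on $n$ or $\varepsilon$.

*Rescaling.* The function
$$U(y,\tau):=\ell_n^{-1}\big(u^\varepsilon(x_n+\ell_ny,\ \ell_n\tau)-b_0\big)$$
is a periodic solution of (3.2), with $\nu=\varepsilon\,\ell_n^{1-2s}\in[1/8,2/15]$. Let $V$ be the solution of Proposition 3.2 for this $\nu$ and for $A=A_n$. We set
$$R_n:=\frac{r_n}{\ell_n},\qquad T_n:=\frac{R_n}{4C_1}.$$

*Comparison with the pattern.* By (4.1), $U(0)=V(0)$ on $B(0,R_n)$. Everywhere else, $|U(0)-V(0)|\le C/\ell_n$. Consequently,
$$\|\rho\,(U-V)(0)\|_{L^2(\mathbb R^d)}\le C\ell_n^{-1}e^{-R_n/2}.$$
Since $R_n=n^{-2}q^{-n}$, Lemma 4.1 shows that for $n$ large enough,
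$$\forall\,\tau\in[0,T_n],\qquad\|\rho\,(U-V)(\tau)\|_{L^2(\mathbb R^d)}\le C\ell_n^{-1}e^{-R_n/4}\le1 .\tag{4.2}$$

*A lower bound for the gradient.* Let $Q$ be a fixed fundamental parallelepiped of the lattice $\Gamma\times\mathbb Z^{d-2}$. We have
$$\int_Q\phi\,dy=0,\qquad\int_Q\phi V\,dy=-\tfrac32|Q|\,a(\tau),$$
and $\rho$ is bounded from below on $Q$. The Poincaré–Wirtinger inequality in $L^1(Q)$, the bound (4.2) and Proposition 3.2 give, for $\tau\in[0,T_n]$,
$$\int_Q|\nabla U(\tau)|\,dy\ge c\,\Big|\int_Q\phi\,U(\tau)\,dy\Big|\ge c\,A_ne^{\tau/250}-C .$$

For large $n$, we have $T_n\ge1$, and the set $x_n+\ell_nQ$ is contained in $B$. We integrate over $\tau\in[T_n-1,T_n]$ and return to the original variables:
$$\int_0^{\ell_nT_n}\langle|\nabla u^\varepsilon|\rangle\,dt'\ge\ell_n^{d+1}\Big(c\exp\Big(\frac{T_n}{250}-\ell_n^{-1/2}\Big)-C\Big).$$
The quantity $T_n=(4C_1n^2\ell_n)^{-1}$ dominates both $\ell_n^{-1/2}$ and $|\ln\ell_n|$. For large $n$, the right-hand side therefore exceeds $\exp(T_n/500)$.

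*Conclusion.* Fix $t>0$. Since $\ell_nT_n=r_n/(4C_1)$ tends to zero, (2.1) yields, for $n$ large enough and all $\varepsilon\in I_n$,
$$\langle u^\varepsilon(t)\rangle\le\langle u_0\rangle+Kt-\exp(T_n/500).$$
For $\varepsilon\in I_n$, the scale $\ell_n$ is comparable to $\varepsilon^{1/(2s-1)}$, and $n$ is comparable to $|\ln\varepsilon|$. This proves (2.2), and hence Theorems 2.2 and 2.1. ∎

### 4.4. Proof of Corollary 2.3

For $j\ge1$, let $\mathcal O_j$ be the set of $u_0\in C^1(\mathbb T^d)$ such that $\langle u^\varepsilon(1/j)\rangle<-j$ for some $\varepsilon<1/j$. This set is open, by continuous dependence on the initial condition.

To see that it is dense, let $g\in C^1(\mathbb T^d)$, and let $x_0$ be a critical point of $g$. The functions
$$b_r:=g-\chi\Big(\frac{\cdot-x_0}r\Big)\,\big(g-g(x_0)\big)$$
are constant near $x_0$, and they converge to $g$ in $C^1$ as $r\to0$. By Theorem 2.2, each $b_r$ is a $C^1$ limit of elements of $\mathcal O_j$.

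The set $\bigcap_j\mathcal O_j$ is thus residual. Since $H\ge0$, the mean value $\langle u^\varepsilon(t)\rangle$ is nonincreasing in time, and the corollary follows. ∎

## 5. The quadratic Hamiltonian

### 5.1. The steady pattern. Proof of Theorem 2.4 (i) and (ii)

For a $\Gamma$-periodic function $f$, we set
$$|f|_0:=\sum_k|\hat f(k)|,\qquad|f|_1:=\sum_k|k|\,|\hat f(k)| .$$
We have $|\nabla f\cdot\nabla g|_0\le|f|_1|g|_1$ and $|\phi|_1=3$. Since $s\ge4$, the operator $G:=(-\Delta)^{-s}\Pi$ satisfies
$$|Gf|_1\le3^{-7/2}|f|_0\le0.0214\,|f|_0 .$$
Let $X$ be the Banach space of hexagonal functions $W$ with $W=\Pi W$ and $|W|_1<+\infty$.

We introduce
$$\psi(y):=\sum_{i<j}\cos\big((k_i-k_j)\cdot y\big),\qquad\tilde\phi(y):=\phi(2y).$$
Their frequencies have modulus $\sqrt3$ and $2$ respectively, and $|\psi|_1=3\sqrt3$, $|\tilde\phi|_1=6$. Using $k_i\cdot k_j=-1/2$ for $i\ne j$, we compute
$$|\nabla\phi|^2=\tfrac32+\tfrac12(\phi-\psi-\tilde\phi),\qquad\phi^2=\tfrac32+\phi+\psi+\tfrac12\tilde\phi .\tag{5.1}$$
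We look for a solution of (2.3) in the form $\Phi=-a\phi+W$, with $a\in[1,6]$ and $W\in X$.

*The harmonics.* Applying $\Pi$ to (2.3) gives the equation $W=F_a(W)$, where
$$F_a(W):=\frac{a^2}4\big(3^{-s}\psi+4^{-s}\tilde\phi\big)+G\Big(a\nabla\phi\cdot\nabla W-\frac12|\nabla W|^2\Big).$$
The first term has norm at most $\frac{a^2}4\big(\frac{3\sqrt3}{81}+\frac6{256}\big)\le0.022\,a^2$. If $|W|_1\le0.23\,a$, then
$$|F_a(W)|_1\le\Big(0.022+0.0214\,\big(0.69+\tfrac12\,0.23^2\big)\Big)a^2\le0.038\,a^2\le0.23\,a .$$
On the ball of $X$ with radius $0.23\cdot6=1.38$, the map $F_a$ has Lipschitz constant at most $0.0214\,(18+1.38)<1/2$. It therefore has a unique fixed point $W_a$ with $|W_a|_1\le0.23\,a$, and $W_a$ depends continuously on $a\in[1,6]$.

*The amplitude.* By (5.1), the component of $(-\Delta)^s\Phi+\frac12|\nabla\Phi|^2$ along $\phi$ in the decomposition (3.1) equals $a\,g(a)\,\phi$, where
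$$g(a):=-1+\frac a4-\frac23\langle\phi\,\nabla\phi\cdot\nabla W_a\rangle+\frac1{3a}\langle\phi\,|\nabla W_a|^2\rangle .$$
The nonzero Fourier coefficients of $\phi$, $\psi$ and $\tilde\phi$ are all equal to $1/2$. An integration by parts and (5.1) give, for $W\in X$,
$$|\langle\phi\,\nabla\phi\cdot\nabla W\rangle|=\Big|\frac32\langle\psi W\rangle+\langle\tilde\phi W\rangle\Big|\le\frac{\sqrt3}4|W|_1,\qquad|\langle\phi\,|\nabla W|^2\rangle|\le\frac12|W|_1^2 .$$
It follows that
$$\Big|g(a)+1-\frac a4\Big|\le\Big(\frac{\sqrt3}6\,0.23+\frac{0.23^2}6\Big)a\le0.08\,a .$$
Hence $g(1)<0$ and $g(6)\ge0.02>0$, so $g$ vanishes at some $a\in(1,6)$.

For this value of $a$, the hexagonal function $(-\Delta)^s\Phi+\frac12|\nabla\Phi|^2$ reduces to its mean value, which is $c_0:=\frac12\|\nabla\Phi\|^2>0$. Since $\nabla\Phi$ is continuous, elliptic regularity shows that $\Phi$ is smooth. This proves (i).

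*Scaling.* If $U$ solves the equation in (1.1) with $\varepsilon=1$, then for all $A,N>0$,
$$u(x,t):=A\,U(Nx,AN^2t)\quad\text{solves it with}\quad\varepsilon=AN^{2-2s}.\tag{5.2}$$
We apply this to $U=\Phi-c_0\tau$. Given $\lambda$ and $\varepsilon$, we choose $A$ and $N$ such that $AN=\sqrt{\lambda/c_0}$ and $AN^{2-2s}=\varepsilon$. Then
$$u^\varepsilon(x,t)=A\,\Phi(Nx)-\lambda t,\qquad\|\nabla u^\varepsilon\|_{L^\infty}=\sqrt{\lambda/c_0}\;\|\nabla\Phi\|_{L^\infty}.$$
As $\varepsilon\to0$, we have $N\to+\infty$ and $A\to0$. This proves (ii). ∎

### 5.2. Generic continuous data. Proof of Theorem 2.4 (iii)

We first recall the local theory. The polyharmonic heat semigroup satisfies
$$\|\nabla^je^{-t(-\Delta)^s}f\|_{L^\infty}\le Ct^{-j/(2s)}\|f\|_{L^\infty},\qquad j=0,1 .$$
Since $s>1$, the function $t^{-1/s}$ is integrable near $0$. For fixed $\varepsilon$, the usual contraction argument in Duhamel's formula then gives the two following facts.

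**(a)** Each continuous periodic $u_0$ gives rise to a unique maximal continuous solution for which $t^{1/(2s)}\nabla u$ is locally bounded. If this solution exists on $[0,T]$, then so do the solutions with uniformly close initial conditions, and they depend continuously on these in the uniform norm.

**(b)** The same statement holds for $v=\nabla u$, which solves $\partial_tv+\frac12\nabla|v|^2+\varepsilon(-\Delta)^sv=0$, in the space of bounded uniformly continuous functions on $\mathbb R^d$. No period is involved in this statement.

We also have $\frac{d}{dt}\langle u\rangle=-\frac12\|\nabla u\|^2\le0$.

Let $\mathcal O_j$ be the set of $u_0\in C^0(\mathbb T_\Gamma)$ such that, for some $\varepsilon<1/j$ and $t<1/j$, the solution exists on $[0,t]$ and satisfies $\langle u^\varepsilon(t)\rangle<-j$. This set is open by (a). It remains to show that it is dense.

Let $b\in C^\infty(\mathbb T_\Gamma)$, and let $A>0$ be arbitrarily small. We fix $T>0$ such that $\langle b\rangle-Ac_0T<-j$. For an integer $N\ge1$, we consider
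$$u_0:=b+A\,\Phi(N\cdot),\qquad\varepsilon:=AN^{2-2s},\qquad t_N:=\frac T{AN^2}.$$
By (5.2), $u^\varepsilon$ corresponds to the solution $U$ with $\varepsilon=1$ and $U(0)=\Phi+A^{-1}b(\cdot/N)$.

As $N\to+\infty$, $\nabla U(0)$ converges uniformly on $\mathbb R^d$ to the steady state $\nabla\Phi$. By (b), $U$ exists on $[0,T]$ for large $N$, and $\nabla U\to\nabla\Phi$ uniformly on $\mathbb R^d\times[0,T]$. Therefore
$$\langle u^\varepsilon(t_N)\rangle=\langle b\rangle-\frac A2\int_0^T\|\nabla U(\tau)\|^2\,d\tau\ \longrightarrow\ \langle b\rangle-Ac_0T<-j .$$
Both $\varepsilon$ and $t_N$ tend to zero, so $u_0\in\mathcal O_j$ for large $N$. Since $\|u_0-b\|_{L^\infty}=A\|\Phi\|_{L^\infty}$, the set $\mathcal O_j$ is dense.

The residual set $\bigcap_j\mathcal O_j$ has the required property, because the mean value is nonincreasing in time. ∎

## Appendix A. Two averages of the hexagonal pattern

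We prove Lemma 3.1. The averages of $|\nabla\phi|$ are not explicit, but those of $|e\cdot\nabla\phi|$ are explicit for six directions $e$. We compute these first, and then compare the Euclidean norm with a dodecagonal norm.

### A.1. Directional averages

In the variables $\alpha:=\sqrt3\,y_2/2$ and $\beta:=y_1/2$, we have
$$\phi=\cos2\beta+2\cos\alpha\cos\beta,$$
and $\langle\cdot\rangle$ is the average over $(\alpha,\beta)\in[0,2\pi]^2$.

For the second variable, $|\partial_2\phi|=\sqrt3\,|\sin\alpha|\,|\cos\beta|$. The averages of $|\cos\beta|$, of $|\cos\beta|\cos2\beta$ and of $|\sin\alpha|\cos\alpha$ are $2/\pi$, $2/(3\pi)$ and $0$ respectively. Hence
$$\langle|\partial_2\phi|\rangle=\frac{4\sqrt3}{\pi^2},\qquad\langle\phi\,|\partial_2\phi|\rangle=\frac{4\sqrt3}{3\pi^2}.\tag{A.1}$$

For the first variable, we fix $\alpha$ and set $\gamma:=\cos\alpha$, so that $\phi=2\cos^2\beta+2\gamma\cos\beta-1$. As $\beta$ runs from $0$ to $\pi$, this function decreases from $1+2\gamma$ to $-1-\gamma^2/2$, and then increases to $1-2\gamma$. It is even in $\beta$, and $\partial_1=\frac12\partial_\beta$. For any $C^1$ function $F$, we thus have
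$$\langle F'(\phi)\,|\partial_1\phi|\rangle=\frac1{2\pi}\Big\langle F(1+2\gamma)+F(1-2\gamma)-2F\Big(-1-\frac{\gamma^2}2\Big)\Big\rangle .$$
We take $F(z)=z$ and $F(z)=z^2/2$, and we use $\langle\gamma^2\rangle=1/2$ and $\langle\gamma^4\rangle=3/8$:
$$\langle|\partial_1\phi|\rangle=\frac{\langle4+\gamma^2\rangle}{2\pi}=\frac9{4\pi},\qquad\langle\phi\,|\partial_1\phi|\rangle=\frac{\langle3\gamma^2-\gamma^4/4\rangle}{2\pi}=\frac{45}{64\pi}.\tag{A.2}$$

### A.2. Proof of Lemma 3.1

Let $e_j:=(\cos\frac{j\pi}6,\sin\frac{j\pi}6)$, and define
$$\mathcal N(p):=\sin\frac\pi{12}\,\sum_{j=0}^5|e_j\cdot p| .$$
This norm is invariant under the rotation of angle $\pi/6$. If $p$ has polar angle $\theta\in[0,\pi/6]$, then
$$\mathcal N(p)=|p|\sin\frac\pi{12}\sum_{j=-2}^3\cos\Big(\theta-\frac{j\pi}6\Big)=|p|\cos\Big(\theta-\frac\pi{12}\Big).$$
Since $1-\cos(\pi/12)<0.0341$, we obtain
$$0\le|p|-\mathcal N(p)\le0.0341\,|p| .\tag{A.3}$$

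The function $\phi$ is hexagonal. The three directions $e_j$ with even $j$ therefore give the averages (A.2), and the three with odd $j$ give the averages (A.1). Hence
$$\langle\mathcal N(\nabla\phi)\rangle=3\sin\frac\pi{12}\,\Big(\frac9{4\pi}+\frac{4\sqrt3}{\pi^2}\Big)>1.101,$$
$$\langle\phi\,\mathcal N(\nabla\phi)\rangle=3\sin\frac\pi{12}\,\Big(\frac{45}{64\pi}+\frac{4\sqrt3}{3\pi^2}\Big)>0.3554 .$$

Let $J:=\langle\phi\,|\nabla\phi|\rangle$, and let $\phi_-:=(|\phi|-\phi)/2$ be the negative part of $\phi$. The Cauchy–Schwarz inequality gives $\langle|\phi|\,|\nabla\phi|\rangle\le3/2$. Using (A.3), we get
$$J\ge0.3554-0.0341\,\langle\phi_-|\nabla\phi|\rangle\ge0.3554-0.01705\,\Big(\frac32-J\Big).$$
Thus $J\ge0.3355$, and $\kappa=2J/3\ge0.223$.

Finally, (A.3) gives $\langle|\nabla\phi|\rangle\ge1.101$. The orthogonal decomposition (3.1) of $|\nabla\phi|$ yields
$$\sigma^2=\frac32-\langle|\nabla\phi|\rangle^2-\frac32\kappa^2\le\frac32-1.101^2-\frac32\,0.223^2<0.2133<0.462^2 .$$
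This proves Lemma 3.1. ∎
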